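\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A topological limitation for time-delayed feedback control in autonomous systems, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which periodic orbits of a controllable autonomous system can be stabilized by noninvasive delayed feedback, without any assumption on the Floquet multipliers. We first extend the limitation of Hooton and Amann to a condition on a Brouwer degree, valid for every orbit and every gain matrix. We then prove that a bounded nonlinear gain, acting with any latency shorter than the period, can stabilize an orbit if and only if the orbit is isolated among those of the same period. The orbit is reached in a finite time of optimal order. Finally, feedback of finite memory which is noninvasive for all nearby periods can succeed if and only if the Poincar\'e map has an isolated fixed point of index $+1$. For such feedback the unmodified odd number limitation holds in autonomous systems and is sharp.
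\end{abstract}

\maketitle

The control scheme of Pyragas \cite{PYR92} compares the state of a system with its state one period earlier and feeds back the difference. The force vanishes on the target orbit, and this property restricts what it can achieve. Nakajima \cite{NAK97} showed that in driven systems it cannot stabilize a hyperbolic orbit if the number $m$ of real Floquet multipliers above one is odd. Fiedler et al.\ \cite{FIE07} disproved the corresponding statement for autonomous systems. Hooton and Amann \cite{HOO12} then found its correct form for orbits whose multiplier $1$ is simple: control fails if $(-1)^m(1+\kappa)<0$, where $\kappa$ is a linear function of the gain.

Their criterion has been carried over to extended feedback \cite{AMA13} and to symmetric systems \cite{HOO17}, and has been turned into a design rule \cite{PYR13}. Sieber \cite{SIE16} proved that extended feedback with a pulsed gain stabilizes every orbit satisfying a generic controllability condition, and act-and-wait schemes offer another route \cite{AAW}. These results rest on the linearized equation. De Wolff and Schneider \cite{WOL21} showed, however, that the Pyragas term preserves the geometric multiplicity of the multiplier $1$. If this multiplicity exceeds one, no gain makes the linearization asymptotically stable transverse to the orbit, and a nonlinear theory is needed.

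In this Letter we give such a theory. It contains a limitation which applies to arbitrarily degenerate orbits, necessary and sufficient conditions for stabilizability, and matching bounds on the time that stabilization takes.

Consider the system
\begin{equation}
\dot x(t)=f(x(t))+Bu(t),\label{sys}
\end{equation}
with $x\in\mathbb R^n$, a smooth field $f$ and a constant $n\times p$ matrix $B$. For $u=0$ let $x^*(t)$ be a nonconstant solution of minimal period $\tau$, with fundamental matrix $\Phi(t)$, $\Phi(0)=\mathbb I$, and monodromy matrix $M=\Phi(\tau)$. All questions are local, so we cut off $f$ far from the orbit to give it compact support. The letters $c$ and $C$ denote positive constants whose values may change.

A \emph{feedback} is a continuous functional $u(t)=U(x_t)$ of the history $x_t=x(t+\cdot)\in C([-r,0],\mathbb R^n)$, with $\tau\le r<\infty$, defined near the set $\mathcal O=\{x^*_t\}$. We require that initial value problems with the feedback $\lambda U$, $0\le\lambda\le1$, have unique solutions. This holds if $U$ is Lipschitz or has a positive latency, and it implies continuous dependence on data and parameters \cite{HAL93}. The feedback \emph{stabilizes} $x^*$ if $\mathcal O$ is asymptotically stable. It is \emph{noninvasive} if it vanishes on all $\tau$-periodic signals, as does the Pyragas term
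\begin{equation}
u(t)=K[x(t-\tau)-x(t)].\label{pyr}
\end{equation}
We call it \emph{period-blind} if it vanishes on all periodic signals with period close to $\tau$. This is the case if the delay is set to a period measured from the recent signal, in the spirit of \cite{KIT95}.

Put the origin at $x^*(0)$, and let $v=f(0)$ and $\Sigma=v^\perp$. We write vectors as $z=\xi+sv$ with $\xi\in\Sigma$. Let $P(\xi)$ and $T(\xi)$ be the Poincar\'e map and the return time of the free system on $\Sigma$. The \emph{closure defect}
\begin{equation}
D(\xi)=P(\xi)-\xi+[\tau-T(\xi)]\,v
\end{equation}
vanishes exactly when the trajectory through $\xi$ is $\tau$-periodic. Its derivative at $0$ is $(M-\mathbb I)|_\Sigma$.

On a signal of period $\tau-s$, the delay $\tau$ acts like the short shift $s$. For small $|s|$ we therefore define an effective field $f_s$, with flow $\varphi^s_t$, by
\begin{equation}
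f_s(x)=f(x)+BK\left[\varphi^s_{-s}(x)-x\right].\label{eff}
\end{equation}
Its existence is shown in Lemma 1. With its Poincar\'e map $P_s$ and return time $T_s$ we set
\begin{equation}
N_K(\xi+sv)=\xi-P_s(\xi)+[s+T_s(\xi)-\tau]\,v.\label{N}
\end{equation}
We write $\deg$ for the local Brouwer degree at the origin. A statement about its value includes the assertion that the origin is an isolated zero. The index of $P$ is $\operatorname{ind}P=\deg(\mathrm{id}-P)$, and it equals $(-1)^m$ if the multiplier $1$ is simple.

\textbf{Theorem 1:} (a) If \eqref{pyr} stabilizes $x^*$, then $\deg N_K=1$. (b) If a period-blind feedback stabilizes $x^*$, then $\operatorname{ind}P=1$.

For the converse we assume that the linearization is \emph{controllable on every time interval}: no nonzero solution of $\dot y=-f'(x^*(t))^{\mathsf T}y$ satisfies $B^{\mathsf T}y=0$ on an interval. This is automatic for $B=\mathbb I$, the setting of \cite{HOO12}. For analytic $f$ it is ordinary linear controllability, and a single input is allowed.

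\textbf{Theorem 2:} Assume this controllability condition, and fix any latency $\sigma\in(0,\tau)$.

(a) Some noninvasive feedback stabilizes $x^*$ if and only if $D(\xi)\ne0$ for all small $\xi\neq0$. In that case one can use
\begin{equation}
\begin{gathered}
u(t)=g\big(x(t-\sigma),\,x(t-\sigma-\tau)\big),\\
|g(x,y)|\le C|x-y|,
\end{gathered}\label{law}
\end{equation}
with $g$ continuous. If $f$ is analytic near the orbit, $g$ can be chosen Lipschitz.

(b) Some period-blind feedback stabilizes $x^*$ if and only if $\operatorname{ind}P=1$. In that case one can use \eqref{law} with $\tau$ replaced by a measured period.

With either law, every solution starting near $\mathcal O$ reaches the orbit in finite time.

We say that a feedback has \emph{bounded gain} if $|U(x_t)|$ is at most $C$ times the maximum of $|x(t')-x(t'-\tau)|$ over $t-r+\tau\le t'\le t$.

\textbf{Theorem 3:} Let $\xi$ be small with $D(\xi)\ne0$, and switch on the control at $t=0$, when the free trajectory passes through $\xi$. Under any feedback of bounded gain, the distance to the orbit is at least $c|\xi|$ for
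\begin{equation}
0\le t\le c\ln\big(|\xi|/|D(\xi)|\big)-C.\label{lower}
\end{equation}
Under the law of Theorem 2(a), the solution lies on the orbit for $t\ge C\ln(2+|\xi|/|D(\xi)|)$. The constants do not depend on $\xi$.

We first explain how Theorem 1(a) is used in practice. Usually there is no need to solve \eqref{eff}, because
\begin{equation}
N_K(\xi+sv)=sw-D(\xi)+s\,O(|\xi|+|s|),\label{exp}
\end{equation}
as we show below, where
\begin{equation}
w=v+M\int_0^\tau\Phi^{-1}(t)BK\dot x^*(t)\,dt.\label{w}
\end{equation}
Suppose that $|sw-D(\xi)|\ge c|s|$ near the origin, which means that the line through $w$ is not tangent to the image of $D$. Scaling the remainder in \eqref{exp} to zero then creates no zeros, and stabilization requires
\begin{equation}
\deg\,[\,sw-D(\xi)\,]=1.\label{link}
\end{equation}
The gain enters this condition only through the vector $w$.

Now let the multiplier $\mu_1=1$ be simple, and let $\psi^{\mathsf T}M=\psi^{\mathsf T}$ and $\psi^{\mathsf T}v=1$. By \eqref{exp}, the derivative of $N_K$ at $0$ is $\mathbb I-M+wv^{\mathsf T}/|v|^2$. Its determinant is $\psi^{\mathsf T}w\prod_{k\ge2}(1-\mu_k)$, and
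\[
\psi^{\mathsf T}w=1+\kappa,\qquad \kappa=\int_0^\tau\psi^{\mathsf T}\Phi^{-1}BK\dot x^*\,dt.
\]
For $\kappa\ne-1$ we obtain $\deg N_K=(-1)^m\operatorname{sgn}(1+\kappa)$, which is the criterion of \cite{HOO12}.

The threshold $\kappa=-1$ is covered as well. The map $P_s$ has a unique small fixed point $\xi(s)$. The orbit through it has period $\tilde\tau=T_s(\xi(s))$, and it solves the Pyragas equation with the detuned delay $\hat\tau=\tilde\tau+s$. The straight homotopy from $N_K$ to $(\mathbb I-P'(0))(\xi-\xi(s))+(\hat\tau(s)-\tau)v$ does not change the zeros. Hence $\deg N_K$ is $(-1)^m$ times the degree of $s\mapsto\hat\tau(s)-\tau$, and stabilization requires
\begin{equation}
(-1)^m(\hat\tau-\tau)(\hat\tau-\tilde\tau)>0\quad\text{for all small }s\ne0.
\end{equation}
The period criterion of \cite{HOO12} is the leading order of this inequality.

We now turn to the proofs. The first lemma is a version of the small-delay reduction of Ryabov and Driver (see \cite{CHI03}).

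\textbf{Lemma 1:} For small $|s|$, Eq.~\eqref{eff} has a solution $f_s$, continuous in $s$ in the $C^1$ norm, with $f_s=f-sBKf+O(s^2)$ uniformly. For each $\lambda\in[0,1]$, the periodic solutions of
\begin{equation}
\dot x=(1-\lambda)\{f(x)+BK[x(t-s)-x(t)]\}+\lambda f_s(x)\label{mix}
\end{equation}
are exactly those of $\dot x=f_s(x)$. Moreover, \eqref{exp} holds.

\textbf{Proof of Lemma 1:} Consider the $C^1$ fields $h$ for which $\sup|h|$, $\sup|h'|$ and the Lipschitz constant of $h'$ exceed the values for $f$ by at most one. They form a complete space in the supremum norm. If $\varphi^h$ is the flow of $h$, Gronwall's inequality shows that these three quantities are $O(s)$ for the map $\varphi^h_{-s}-\mathrm{id}$, and that this map depends on $h$ with Lipschitz constant $O(s)$. The right side of \eqref{eff} thus defines a contraction. Its fixed point is continuous in $s$ in the supremum norm, and therefore in $C^1$, because the derivatives are uniformly Lipschitz. Inserting $\varphi^s_{-s}(x)-x=-sf(x)+O(s^2)$ gives the expansion of $f_s$.

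Solutions of $\dot x=f_s(x)$ solve \eqref{mix} by \eqref{eff}. Conversely, for a periodic solution of \eqref{mix} we have
\[
\dot x-f_s(x)=(1-\lambda)BK[x(t-s)-\varphi^s_{-s}(x(t))].
\]
By Gronwall's inequality the right side is bounded by $C|s|\sup|\dot x-f_s(x)|$. For small $|s|$ this forces $\dot x=f_s(x)$.

Finally, $T_s-T=O(s)$ by transversality. Up to errors $s\,O(|\xi|+|s|)$, the vector $P_s-P-(T_s-T)v$ therefore equals $\varphi^s_T(\xi)-\varphi^0_T(\xi)$, which in turn equals $-s(w-v)$ by variation of constants. This gives \eqref{exp}. $\square$

We use the fixed point index on compact convex subsets of a Banach space, with its homotopy and commutativity properties \cite{GRA03}. We also use the theorem of Zabreiko, Krasnosel'skii and Steinlein (see \cite{MAL08}): if $q$ is prime and a fixed point of a continuous map $\Pi$ is isolated as a fixed point of $\Pi^q$, then its indices for $\Pi$ and $\Pi^q$ agree modulo $q$.

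\textbf{Proof of Theorem 1:} We treat both parts together. In case (b) we put $K=0$ in \eqref{eff} and \eqref{N}, so that $f_s=f$. Let $\eta^*=x^*_0$. Let $Y$ consist of the pairs $(\eta,s)$ with $|s|\le1$, where $\eta$ is a history with $\eta(0)\in\Sigma$, $\|\eta-\eta^*\|\le1$ and Lipschitz constant at most $1+\max|\dot x^*|$. The set $Y$ is compact and convex.

For $(\eta,s)\in Y$ near $y^*=(\eta^*,0)$, solve
\begin{equation}
\dot x=(1-\lambda)[f(x)+BU(x_t)]+\lambda f_s(x),\quad x_0=\eta.\label{hom}
\end{equation}
On $[0,2\tau]$ the solution is $C^1$-close to $x^*$, uniformly in $\lambda\in[0,1]$. It therefore crosses $\Sigma$ at a unique time $t_+$ near $\tau$, and
\[
\Pi_\lambda(\eta,s)=(x_{t_+},\,\tau-t_+)
\]
is a continuous family of maps from a neighborhood of $y^*$ into $Y$.

A fixed point of $\Pi_\lambda$ gives a solution of \eqref{hom} with period $\tau-s$. This function also solves \eqref{hom} for $\lambda=0$. In case (a) this follows from $x(t-\tau)=x(t-s)$ and Lemma 1, and in case (b) from $U(x_t)=0$. A periodic solution in the basin of $\mathcal O$ must lie in $\mathcal O$. So in a fixed neighborhood $y^*$ is the only fixed point for every $\lambda$, and $\operatorname{ind}\Pi_0=\operatorname{ind}\Pi_1$.

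The point $y^*$ is asymptotically stable for $\Pi_0$. On a small compact convex neighborhood $V$ in $Y$, the iterates of $\Pi_0$ thus converge uniformly to $y^*$. For large $q$ the map $\Pi_0^q$ sends $V$ into its relative interior and has no other fixed point in $V$, so $\operatorname{ind}\Pi_0^q=1$. Hence $\operatorname{ind}\Pi_0\equiv1$ modulo every large prime, that is, $\operatorname{ind}\Pi_0=1$.

It remains to compute $\operatorname{ind}\Pi_1$. Define
\[
\pi(\eta,s)=\eta(0)+sv,\qquad \iota(\xi+sv)=(\eta^*+\xi,s),
\]
and $H=\mathrm{id}-N_K$. Then $\pi\iota=\mathrm{id}$ and $\pi\Pi_1=H\pi$. A small fixed point of $H$ gives a periodic orbit of $f_s$ and hence a fixed point of $\Pi_1$. So $0$ is an isolated zero of $N_K$.

Consider the homotopy $(1-\lambda)\Pi_1+\lambda\,\iota H\pi$. Applying the linear map $\pi$ shows that a fixed point has $\eta(0)=0$ and $s=0$. The solution used by $\Pi_1$ is then $x^*$ for $t\ge0$. The fixed point equation gives $\eta=\eta^*$ on $[-\tau,0]$, and then on $[-r,0]$ in steps of length $\tau$. By homotopy invariance and commutativity,
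\[
1=\operatorname{ind}\Pi_1=\operatorname{ind}(\iota H\pi)=\operatorname{ind}H=\deg N_K.
\]
This proves (a). In case (b) the map is $\xi-P(\xi)+[s+T(\xi)-\tau]v$. Since its zero is isolated, so is the fixed point of $P$. Scaling $T-\tau$ to zero shows that its degree is $\operatorname{ind}P$. $\square$

The idea behind the converse is that a noninvasive force may be chosen freely as long as successive revolutions differ. We must therefore turn the free displacement towards the orbit without ever letting this difference vanish.

\textbf{Lemma 2:} Let $E$ be $\Sigma$ or $\mathbb R^n$. Let $A$ map a ball around $0$ in $\Sigma$ to $E$, have Lipschitz constant $\Lambda\ge1$, and vanish exactly at $0$. Suppose that $A/|A|$ and $-\xi/|\xi|$ are homotopic as maps from the punctured ball to the unit sphere of $E$. Put $L=3\Lambda$. Then there is a continuous function $G(\xi,d)\in E$, defined for $d\in E$, with
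\begin{gather}
|A(\xi)|/(2\Lambda)\le|G(\xi,d)|\le\Lambda|\xi|,\label{G1}\\
|G(\xi,d)-A(\xi)|\le4L|d|,\label{G2}
\end{gather}
and such that, whenever $L|d|\ge|A(\xi)|>0$,
\begin{equation}
G(\xi,d)=-\min(L|d|,|\xi|)\,\xi/|\xi|.\label{G3}
\end{equation}

\textbf{Proof of Lemma 2:} Parametrize the homotopy $e(\xi,\lambda)$ so that it equals $A/|A|$ for $\lambda\le\frac12$ and $-\xi/|\xi|$ for $\lambda=1$. Set $G(0,d)=0$, and for $\xi\ne0$ set $G=b\,e(\xi,\lambda)$ with
\begin{align*}
\lambda&=\min(1,\,L|d|/|A(\xi)|),\\
b&=(1-\lambda)|A(\xi)|+\lambda\min(L|d|,|\xi|).
\end{align*}
Then \eqref{G3} holds. From $|A|\le\Lambda|\xi|$ and $L|d|\ge\lambda|A|$ we get
\[
(1-\lambda+\lambda^2)|A|/\Lambda\le b\le\Lambda|\xi|.
\]
This gives \eqref{G1} and continuity at $\xi=0$. For $\lambda\le\frac12$ we have $|G-A|\le\lambda|A|=L|d|$. For $\lambda\ge\frac12$ both $|A|$ and $b$ are at most $2L|d|$. This gives \eqref{G2}. $\square$

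\textbf{Proof of Theorem 2:} Every free $\tau$-periodic orbit near $x^*$ survives under noninvasive feedback, so the condition in (a) is necessary. Necessity in (b) is Theorem 1(b).

For sufficiency we apply Lemma 2. The punctured ball in $\Sigma$ deformation retracts onto a sphere $S^{n-2}$. In case (a) we take $E=\mathbb R^n$ and $A=D$. The required homotopy exists because any two maps $S^{n-2}\to S^{n-1}$ are homotopic. In case (b) we take $E=\Sigma$ and $A=P-\mathrm{id}$. Since $\operatorname{ind}P=1$, the two maps $S^{n-2}\to S^{n-2}$ have the same degree. They are homotopic by Hopf's theorem if $n\ge3$, and they coincide if $n=2$.

Next we construct $g$. Fix $\ell>0$ with $3\ell<\min(\sigma,\tau-\sigma)$. The points $x=\varphi^0_\theta(\xi)$ with $|\theta|<2\ell$ and $\xi$ small form a flow box $Q$ with smooth coordinates $\theta(x)$ and $\xi(x)$. Let $\chi\ge0$ be a nonzero smooth function with compact support in $(0,\ell)$, and put
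\[
Z(\theta)=M\Phi^{-1}(\sigma+\theta)B,\qquad W=\int\chi ZZ^{\mathsf T}d\theta.
\]
The matrix $W$ is invertible by controllability. Let $R=\chi Z^{\mathsf T}W^{-1}$.

Start \eqref{sys} at $\xi\in\Sigma$ with the input $u(t)=R(t-\sigma)a$, where $a\in\mathbb R^n$ is small. If the solution returns to $\xi_+\in\Sigma$ at time $t_+$, write $F(\xi,a)=\xi_++(\tau-t_+)v$. Then $F(\xi,0)=\xi+D(\xi)$ and $\partial_aF(0,0)=\int ZR\,d\theta=\mathbb I$. The implicit function theorem gives a smooth function $\alpha$ with
\begin{equation}
F(\xi,\alpha(\xi,h))=\xi+D(\xi)+h,\quad |\alpha(\xi,h)|\le C|h|.\label{steer}
\end{equation}

Let $x$ be near the orbit and $y$ near $x$. We set $g(x,y)=0$ unless $x\in Q$ and $0<\theta(x)<\ell$. In that case, with $\xi=\xi(x)$,
\begin{equation}
g(x,y)=R(\theta(x))\,\alpha\big(\xi,\,G(\xi,d)-A(\xi)\big).\label{g}
\end{equation}
In case (a) we use
\[
d=\xi(x)-\xi(y)+[\theta(x)-\theta(y)]\,v,
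\]
and in case (b) we omit the last term. The function $g$ is continuous, and \eqref{G2} and \eqref{steer} give $|g(x,y)|\le C|x-y|$. Since $\sigma>0$, solutions are unique by the method of steps.

In case (b) we must also measure the period. Extend the phase $x^*(t)\mapsto t\bmod\tau$ smoothly to a neighborhood of the orbit, and let $\vartheta(t)$ be its continuous lift along the signal. For histories near $\mathcal O$, the average $\bar\vartheta(t)=\int_{t-1}^t\vartheta$ has derivative close to $1$. Thus
\[
\bar\vartheta(t-\sigma)-\bar\vartheta(t-\sigma-\tau_{\rm m})=\tau
\]
defines a continuous functional $\tau_{\rm m}$ close to $\tau$, with latency $\sigma$ and memory $r=2\tau+2$. On a signal of period $\tau'$ near $\tau$ we have $\vartheta(t+\tau')=\vartheta(t)+\tau$, so $\tau_{\rm m}=\tau'$. With this delay the law \eqref{law} is period-blind.

We now follow a solution starting near $\mathcal O$. By the gain bound and Gronwall's inequality it stays near $\mathcal O$ for any fixed time. While it does so, the control acts only at phases close to $[\sigma,\sigma+\ell]$, so the motion inside $Q$ is free. Let $t_0<t_1<\dots$ be the times after $3\ell$ at which it crosses $\Sigma$ near $0$. Put $\xi_k=x(t_k)$ and $s_k=\tau-(t_k-t_{k-1})$.

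At time $t_k+\sigma+\theta$, with $k\ge1$ and $0<\theta<\ell$, the first argument of $g$ has coordinates $(\theta,\xi_k)$. The second has transverse coordinate $\xi_{k-1}$, and in case (a) its $\theta$ coordinate is $\theta-s_k$. So $d$ is constant during the whole control pulse. Its value is $d_k=\xi_k-\xi_{k-1}+s_kv$ in case (a) and $d_k=\xi_k-\xi_{k-1}$ in case (b). By \eqref{steer}, the delay equation reduces exactly to
\begin{equation}
d_{k+1}=G(\xi_k,d_k),\qquad \xi_{k+1}=\xi_k+\mathrm{pr}_\Sigma\,d_{k+1},\label{rec}
\end{equation}
where $\mathrm{pr}_\Sigma$ is the orthogonal projection.

For every $k\ge1$, inequality \eqref{G1} gives
\[
|A(\xi_{k+1})|\le|A(\xi_k)|+\Lambda|d_{k+1}|\le L|d_{k+1}|.
\]
Hence \eqref{G3} applies for all $k\ge2$ with $\xi_k\ne0$. The point $\xi_k$ moves straight towards $0$ in steps $|d_{k+1}|=\min(L|d_k|,|\xi_k|)$, and it remains at $0$ once it arrives. In particular $|\xi_k|\le(1+\Lambda)|\xi_1|$. The $k$th pulse has size $O(|\xi_k|)$, because $|G-A|\le2\Lambda|\xi|$. By induction the histories stay near $\mathcal O$, which justifies \eqref{rec} for all $k$ and proves Lyapunov stability.

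If $\xi_1=0$ we are done. Otherwise \eqref{G1} gives $d_2\neq0$ and $|\xi_2|/|d_2|\le1+2\Lambda|\xi_1|/|A(\xi_1)|$. The steps grow by the factor $L$ until the last one. Therefore $\xi_{k+1}=0$ as soon as $k\ge2$ and
\begin{equation}
L^{k-1}\ge1+2\Lambda|\xi_1|/|A(\xi_1)|.\label{count}
\end{equation}
From then on the solution lies on the orbit and $u=0$.

Finally let $f$ be analytic in case (a). The set of pairs $(|\xi|,D/|D|)$ with $0<|\xi|\le\epsilon$ is bounded and subanalytic, of dimension at most $n-1$. Its frontier has dimension at most $n-2$ \cite{DRI96}. The limits of $D/|D|$ as $\xi\to0$ thus form a proper closed subset of $S^{n-1}$, and $D/|D|$ avoids a fixed cap for small $\xi$.

Choose $e$ by contracting the complement of this cap to a point, moving that point to $v/|v|$, and following a quarter circle to $-\xi/|\xi|$. Then $e$ is a Lipschitz function of $D/|D|$, $\xi/|\xi|$ and $\lambda$. Where $\lambda<1$, these three quantities have gradients $O(1/|D|)$ and $b\le|D|$, so $G$ has bounded gradient. Where $\lambda=1$, the same follows from \eqref{G3}. Hence $G$ and $g$ are Lipschitz. $\square$

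\textbf{Proof of Theorem 3:} The upper bound is \eqref{count} with $t_1=0$ and $\xi_1=\xi$.

For the lower bound let $\Delta(t)=x(t)-x(t-\tau)$. Since $|\varphi^0_\tau(\xi)-\xi|\le C|D(\xi)|$, the free motion satisfies $|\Delta|\le C|D(\xi)|$ on $[-r,0]$. For $t>0$,
\[
\dot\Delta=f(x(t))-f(x(t-\tau))+B[u(t)-u(t-\tau)],
\]
where $u=0$ at negative times. Bounded gain implies $|\dot\Delta(t)|\le C\max_{[-r,t]}|\Delta|$, so $|\Delta(t)|\le C|D(\xi)|e^{Ct}$.

Summing over periods, $x(t)$ lies within $C|D(\xi)|e^{Ct}$ of the point $x(t-j\tau)$ with $t-j\tau\in(-\tau,0]$. That point has distance at least $2c|\xi|$ from the orbit, because the free flow is bi-Lipschitz over one period and preserves the orbit. During the time \eqref{lower} the displacement is below $c|\xi|$. This keeps the history in the domain of $U$ and proves the claim. $\square$

We can now place these results relative to earlier work. The arguments in \cite{NAK97,HOO12,HOO17} locate a real root of a characteristic function. Where they apply, they yield an exponentially growing mode, which is more than the failure of asymptotic stability asserted here. Theorem 1 in exchange needs no nondegeneracy, and part (b) needs no differentiability of the feedback.

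Several of our tools are borrowed. The degree is a classical obstruction to stabilization \cite{KRA84}, index theory for periodic orbits of delay equations goes back at least to \cite{CHO78}, and a homotopy in the gain was used at the linear level in \cite{WOL21}. Control based on successive section crossings comes from \cite{OTT90}, and gains confined to a window appear in \cite{SIE16,AAW}. The new step in the converse is Lemma 2, which steers the difference between revolutions around zero.

That lemma also explains the special role of autonomous systems. A period-blind controller sees only the displacement in the section. Its direction is a map $S^{n-2}\to S^{n-2}$, whose degree cannot be changed. A fixed delay also detects the timing error, which enlarges the target to $S^{n-1}$ and removes the obstruction. In particular, the orbit of \cite{FIE07} has index $-1$, so no period-blind feedback of finite memory can stabilize it.

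As an example take $B=\mathbb I$ and the planar system
\begin{equation}
\dot\rho=\rho^{\,j},\qquad\dot\beta=1,\qquad j\ge2,\label{ex}
\end{equation}
where $1+\rho$ and $\beta$ are polar coordinates. The unit circle has period $2\pi$, the matrix $\Phi(t)$ is a rotation, and $M=\mathbb I$. The linearization is the same for all $j$, and also for the stable cycle of $\dot\rho=-\rho^3$. No criterion based on Floquet multipliers can distinguish these cases.

Here $T\equiv2\pi$, and $D$ is radial with component $2\pi\rho^j+O(\rho^{j+1})$. By \eqref{w} the tangential component of $w$ is $1+\pi\operatorname{tr}K$. If this is nonzero, then \eqref{link} applies, and the degree is
\[
\begin{cases}0,&j\text{ even},\\-\operatorname{sgn}(1+\pi\operatorname{tr}K),&j\text{ odd}.\end{cases}
\]
For even $j$ every constant gain with $\operatorname{tr}K\neq-1/\pi$ fails, and for odd $j$ every gain with $\operatorname{tr}K>-1/\pi$ fails. Since $\operatorname{ind}P$ is $0$ or $-1$, all period-blind feedbacks fail as well.

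Nevertheless $D$ has an isolated zero, so a Lipschitz law \eqref{law} stabilizes the circle for every $j$. Where the radial drift has to be reversed, this law changes the revolution time, so that the control signal stays nonzero. The circle is reached in a time of order $\ln(1/|\rho|)$, and no feedback of bounded gain improves this order.

To conclude, the odd number limitation is the linear case of a degree condition which holds for all periodic orbits. Under controllability, the only obstruction shared by all noninvasive feedbacks is an accumulation of orbits with the same period. For period-blind feedback the exact condition is $\operatorname{ind}P=1$. Our stabilizing laws use the maps $P$ and $T$, are generally not differentiable, and need a positive, though arbitrarily small, latency. For a prescribed constant gain, the degree condition remains a necessary condition only.

\end{document}
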